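# Quantum groups of two-dimensional regular algebras via Segre products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Walton and Wang proved that Manin's quantum group $\mathcal O_A(SL)$ of an Artin–Schelter regular algebra $A$ of global dimension 2 is Artin–Schelter regular and skew Calabi–Yau of dimension 3. They also proved that it and three related quantum groups are Noetherian, or have finite Gelfand–Kirillov dimension, exactly when $A$ has two generators. We give short direct proofs of both theorems. The associated graded algebra of $\mathcal O_A(SL)$ is a Segre product of two one-relator algebras, and this reduces the homological theorem to one induction on degree. No monoidal equivalences, Yetter–Drinfeld modules or classification of general bilinear forms are needed.

## 1. Introduction

Let $\Bbbk$ be an algebraically closed field of characteristic zero. By Zhang [Z], the Artin–Schelter (AS) regular algebras of global dimension 2 generated in degree one are
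$$A=A(E)=\Bbbk\langle y_1,\dots,y_n\rangle/(e),\qquad e=\sum_{j,l}E_{jl}y_jy_l,\qquad E\in GL_n(\Bbbk),\ n\ge2 .$$

Let $\mathcal O_A(GL)$ be Manin's universal Hopf algebra coacting linearly on $A$ [M]. Write the coaction as $\rho(y_j)=\sum_i y_i\otimes u_{ij}$. The $u_{ij}$ generate $\mathcal O_A(GL)$ as a Hopf algebra. On the free algebra we have $\rho(e)=e\otimes D$ for a group-like element $D$, whose inverse is the homological codeterminant. We consider four Hopf quotients.

| Quotient | Condition imposed |
|---|---|
| $\mathcal O_A^c(GL)$ | $D$ is central |
| $\mathcal O_A(GL/S^2)$ | $S^2=\mathrm{id}$ |
| $\mathcal O_A(SL)$ | $D=1$ |
| $\mathcal O_A(SL/S^2)$ | $D=1$ and $S^2=\mathrm{id}$ |

Put $F=E^{-1}$ and $N=EF^T$. The following are Theorems 0.1 and 0.2 of [WW].

**Theorem 1.** *Let $B=\mathcal O_A(SL)$ and $B^e=B\otimes B^{op}$.*

(a) *$B$ is AS regular of global dimension 3. That is, on both sides, its global and injective dimensions are 3, and $\operatorname{Ext}^i_B(\Bbbk,B)$ is one-dimensional for $i=3$ and zero otherwise.*

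(b) *$B$ is skew Calabi–Yau of dimension 3. It has a resolution of length 3 by finitely generated free bimodules, and $\operatorname{Ext}^i_{B^e}(B,B^e)$ is ${}^\nu B^1$ for $i=3$ and zero otherwise, where $\nu(u)=NuN$.*

(c) *If $E$ is symmetric or skew-symmetric, then $B$ is Calabi–Yau and involutory.*

**Theorem 2.** *If $n=2$, then $A$ and the four quantum groups above are Noetherian and have finite Gelfand–Kirillov (GK) dimension. If $n\ge3$, then each of these five algebras has exponential growth and is neither left nor right Noetherian.*

The paper [WW] also contains a separate cocommutativity criterion for coactions on regular algebras of any dimension. We do not discuss it.

### Previous proofs

The substance of Theorem 1 is the exactness of a complex of free modules of ranks $1,n^2,n^2,1$.

For $E=I$, Collins, Härtel and Thom [CHT] found this complex and observed its self-duality. The hard part of its exactness is a long Gröbner basis computation in Härtel's thesis [H].

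The simplest proof I know of, which covers every $E$, is Bichon's [B2]. It checks exactness for $\mathcal O(SL_q(2))$, equips the complex with Yetter–Drinfeld structures, and transports it along a monoidal equivalence of comodule categories. That equivalence rests on Schauenburg's theory of Hopf bi-Galois objects and on a diamond lemma computation [B1]. Walton and Wang deduce Theorem 1 from [B2] and results of Brown and Zhang [BZ]. Later work such as [BFGKT, L] also takes Bichon's theorem as an input.

The proof of Theorem 2 in [WW] uses the Horn–Sergeichuk classification of bilinear forms. It identifies quotients attached to the canonical blocks with smash products built from noncommutative symmetric functions, and then treats six free products. For $n=2$ it uses case-by-case Ore presentations.

### What is new

The contribution is the proofs, which have three new ingredients.

1. Three one-line matrix identities show that $\operatorname{gr}B$ is the Segre product of $A(F)$ and $A(E)$. Segre products also settle the case $n=2$ of Theorem 2 uniformly.
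2. A leading-term argument shows that every derivation $B\to B\otimes B$ is inner. By self-duality, this is exactly the hard part of exactness. We work with bimodules throughout, so no passage from modules to bimodules is needed.
3. One representation in noncommutative power series settles the case $n\ge3$ of Theorem 2.

Several ideas are borrowed. Our complex is a bimodule form of the one in [CHT, B2], and its duality comes from those papers. Choosing an isotropic vector before applying the diamond lemma comes from [B1, §4]. The reduction in item 2 imitates the classical computation of $\pi_2$ of a closed 3-manifold by Poincaré duality. The crossed product in item 3 is suggested by the smash products in [WW].

Besides basic linear and homological algebra, we use the following standard facts.

* **The diamond lemma** [Be, Theorem 1.2]. Fix a well-ordering of words compatible with multiplication, and a set of relations. Each overlap or inclusion of two leading words gives two monic multiples of relations with a common leading word $w$. Suppose their difference is always a linear combination of multiples of relations with leading words smaller than $w$. Then the *normal* words, meaning those containing no leading word of a relation, form a basis of the quotient algebra.
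* **Noetherianity** [MR, Chapter 1] passes to Ore extensions and skew Laurent extensions defined using automorphisms. It also passes from $\operatorname{gr}Q$ to $Q$ for any $\mathbb N$-filtered ring $Q$.

## 2. The relations

For $n\times n$ matrices with entries in an algebra or a bimodule, write
$$X^*=EX^TF,\qquad \langle X,Y\rangle=\sum_{i,j}X_{ij}Y_{ij}.$$
The map $*$ is linear. It satisfies $X^{**}=NXN^{-1}$ and $N^*=N^{-1}$, and $(aXb)^*=b^*X^*a^*$ for scalar matrices $a,b$.

The equation $\rho(e)=e\otimes D$ says that $uEu^T=DE$, or equivalently $uu^*=DI$. Since $S(u)$ is the inverse matrix of $u$, we get $S(u)=u^*D^{-1}$. Hence
$$uEu^T=DE,\qquad u^TFD^{-1}u=F,\qquad S^2(u)=DNuN^{-1}D^{-1}. \tag{1}$$

Consider
$$B=\Bbbk\langle u_{ij}\rangle/(uEu^T-E,\ u^TFu-F)=\Bbbk\langle u_{ij}\rangle/(uu^*-I,\ u^*u-I).$$
This is a Hopf algebra with $\Delta(u_{ij})=\sum_k u_{ik}\otimes u_{kj}$, $\varepsilon(u)=I$ and $S(u)=u^*$ [DVL]. It coacts on $A$ with $D=1$, and by (1) its relations hold for every such coaction. Therefore
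$$\mathcal O_A(SL)=B,\qquad \mathcal O_A(SL/S^2)=B/(Nu-uN). \tag{2}$$

Since $(NuN)^*=N^{-1}u^*N^{-1}=(NuN)^{-1}$, the formula $\nu(u)=NuN$ defines an algebra automorphism of $B$, with inverse $u\mapsto N^{-1}uN^{-1}$. It satisfies
$$F\nu(u)E^T=F^TuE. \tag{3}$$

A change of generators of $A$ replaces $E$ by a congruent matrix. The bilinear form $E$ has an isotropic vector $v_1\neq0$. Extend it to a basis $v_1,\dots,v_{n-1}$ of the hyperplane $\{w:E(v_1,w)=0\}$, and then to a basis of $\Bbbk^n$. Using $EF=I$, we may thus assume:
$$\text{the first row of $E$ is }(0,\dots,0,E_{1n}),\qquad\text{the last row of $F$ is }(F_{n1},0,\dots,0). \tag{4}$$

## 3. The associated graded algebra

Let $A'=A(F)=\Bbbk\langle x_1,\dots,x_n\rangle/(f)$, where $f=\sum F_{ik}x_ix_k$. Order words by length and then lexicographically, with $y_1>\dots>y_n$ and $x_n>\dots>x_1$. By (4), the leading words of $e$ and $f$ are $y_1y_n$ and $x_nx_1$. Neither overlaps itself. So the words avoiding them form bases of $A$ and $A'$, respectively.

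The next lemma is the familiar exactness of the Koszul complex of $A$.

**Lemma 3.** *Right multiplication by $y_1$ is injective on $A$. If $c_j\in A$ and $\sum_{j,l}c_jE_{jl}y_l=0$, then there is $c\in A$ with $c_j=cy_j$ for all $j$. The corresponding statements hold in $A'$, with $x_n$ in place of $y_1$.*

*Proof.* Appending $y_1$ to a normal word gives a normal word. This proves the first claim.

For the second, lift the $c_j$ to the free algebra. The elements $z_j=\sum_lE_{jl}y_l$ are free generators, and $e=\sum_j y_jz_j$. As $\sum_j c_jz_j$ lies in the ideal $(e)$, it equals $ce+\sum_jh_jz_j$ for some $c$ and some $h_j\in(e)$. Comparing coefficients of $z_j$ gives $c_j=cy_j+h_j$. The proof for $A'$ is the same. ∎

The lemma remains true after tensoring with any vector space.

The *Segre product* of $A'$ and $A$ is the subalgebra
$$G=\bigoplus_{d\ge0}A'_d\otimes A_d\ \subset\ A'\otimes A .$$
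In the same way, identify the free algebra $\Bbbk\langle u_{ij}\rangle$ with $\bigoplus_d\Bbbk\langle x\rangle_d\otimes\Bbbk\langle y\rangle_d$ by $u_{ij}=x_iy_j$, where the $x$'s commute with the $y$'s. A word in the $u_{ij}$ is then a pair consisting of an $x$-word and a $y$-word of the same length.

The kernel of $\Bbbk\langle u_{ij}\rangle\to G$ is $(f)_d\otimes\Bbbk\langle y\rangle_d+\Bbbk\langle x\rangle_d\otimes(e)_d$ in degree $d$. So $G$ has the defining relations
$$(uEu^T)_{ik}=x_ix_k\,e=0,\qquad (u^TFu)_{jl}=f\,y_jy_l=0. \tag{5}$$
This presentation is valid for any two matrices $E,F$, whether or not they are inverse to each other.

Filter $B$ by word length.

**Proposition 4.** $\operatorname{gr}B\cong G$, *and the symbol of $u_{ij}$ is $x_iy_j$.*

*Proof.* Order words in the $u_{ij}$ first by their $x$-word and then by their $y$-word. The relations of $B$ are the entries of $R=uEu^T-E$ and $R'=u^TFu-F$:
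$$R_{ik}=x_ix_k\,e-E_{ik},\qquad R'_{jl}=f\,y_jy_l-F_{jl}.$$
Their leading words are $x_ix_k\,y_1y_n$ and $x_nx_1\,y_jy_l$. An ambiguity arises only when $x_nx_1$ and $y_1y_n$ occur in the same position or in adjacent positions. Here are the three types, each with an identity in the free algebra.

| Ambiguous word | Identity |
|---|---|
| $x_nx_1\cdot y_1y_n$ | $\langle F,R\rangle=\langle E,R'\rangle$ |
| $x_ix_nx_1\cdot y_1y_ny_l$ | $(RFu)_{il}=(uER')_{il}$ |
| $x_nx_1x_k\cdot y_jy_1y_n$ | $(u^TFR)_{jk}=(R'Eu^T)_{jk}$ |

The identities hold because their two sides equal, respectively,
$$fe-\langle E,F\rangle,\qquad (uEu^TFu-u)_{il},\qquad (u^TFuEu^T-u^T)_{jk}.$$

In each identity, the left side is a sum of multiples of relations, indexed by the nonzero entries of $F$. The summand indexed by $F_{n1}$ has the ambiguous word as its leading word. All other summands have smaller leading words, because $x_nx_1$ is the leading word of $f$. The same holds on the right side, with $E_{1n}$ in place of $F_{n1}$.

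The two distinguished summands are the two multiples that form the ambiguity, and both have leading coefficient $E_{1n}F_{n1}$. So the identity expresses their difference in the form required by the diamond lemma.

Consequently $B$ has a basis consisting of the pairs of a normal $x$-word and a normal $y$-word of equal length. Reduction does not increase length, so these also give a basis of $\operatorname{gr}B$. By (5) there is a homomorphism $G\to\operatorname{gr}B$, and it takes a basis to a basis. ∎

Give $B\otimes B$ the outer bimodule structure, so that it is the free bimodule of rank one.

**Proposition 5.** *Every derivation $\delta:B\to B\otimes B$ has the form $\delta(b)=bm-mb$ for a unique $m\in B\otimes B$.*

*Proof.* Filter $B\otimes B$ by the degree of the second factor only. The associated graded space is $B\otimes G\subset B\otimes A'\otimes A$. Left multiplication by $u_{ij}$ does not raise degree. Right multiplication by $u_{ij}$ acts on symbols as right multiplication by $x_iy_j$.

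*Uniqueness.* Let $m\neq0$ have degree $d$ and symbol $\bar m$. The component of $u_{n1}m-mu_{n1}$ in degree $d+1$ is $-\bar m\,x_ny_1$. This is nonzero by Lemma 3.

*Existence.* Suppose $X=\delta(u)\ne0$. Let $d$ be the largest degree of an entry of $X$, and let $\bar X$ be the image of $X$ in $M_n(B\otimes G_d)$. Applying $\delta$ to the relations of $B$ gives
$$XEu^T+uEX^T=0,\qquad X^TFu+u^TFX=0.$$
In degree $d+1$, only the first term of each equation contributes:
$$\sum_{j,l}\bar X_{ij}E_{jl}\,x_ky_l=0\quad\text{for all }i,k,\qquad\quad \sum_{i,k}\bar X_{ij}F_{ik}\,x_ky_l=0\quad\text{for all }j,l.$$

In the first equation take $k=n$ and cancel $x_n$. Lemma 3 gives $\bar X_{ij}=c_iy_j$ for some $c_i\in B\otimes A'_d\otimes A_{d-1}$. In particular $d\ge1$.

Substitute this in the second equation, take $j=l=1$, and cancel $y_1^2$. We obtain $\sum_{i,k} c_iF_{ik}x_k=0$. Lemma 3 now gives $c_i=cx_i$ for some $c\in B\otimes G_{d-1}$.

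Thus $\bar X_{ij}=c\,x_iy_j$. Lift $c$ to $m\in B\otimes B$ of degree $d-1$. All entries of $X+um-mu$ have degree less than $d$. So adding an inner derivation to $\delta$ lowers $d$, and induction finishes the proof. ∎

## 4. Proof of Theorem 1

For a $B$-bimodule $M$, define a sequence
$$C^\bullet(M):\qquad M\xrightarrow{d^0}M_n(M)\xrightarrow{d^1}M_n(M)\xrightarrow{d^2}M$$
by the left column below.
$$
\begin{aligned}
d^0m&=um-mu, &\qquad \partial_1Z&=\langle Z,u\rangle-\langle u,Z\rangle,\\
d^1X&=X+uEX^TFu, & \partial_2Z&=Z+FuZ^TuE,\\
d^2X&=\langle X,FuE^T\rangle-\langle F^TuE,X\rangle, & \partial_3m&=FuE^Tm-mF^TuE.
\end{aligned}
$$
Each $d^i$ is a matrix whose entries are sums of operations $m\mapsto amb$. Hence $C^\bullet(M)=\operatorname{Hom}_{B^e}(P,M)$ for a fixed sequence
$$P:\qquad 0\to P_3\to P_2\to P_1\to P_0$$
of free bimodules of ranks $1,n^2,n^2,1$.

The maps in $C_\bullet(M):=M\otimes_{B^e}P$ are obtained by transposing these matrices and replacing each $m\mapsto amb$ by $m\mapsto bma$. For example, $X\mapsto aX^Tb$ becomes $Z\mapsto bZ^Ta$ for $a,b\in M_n(B)$. The resulting maps are the $\partial_i$ in the right column.

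We show in three steps that $P$ is a resolution of $B$.

**Step 1: self-duality.** Let $M^\nu$ be $M$ with the right action $m\cdot b=m\nu(b)$, and write $d_\nu^i$ for the maps of $C^\bullet(M^\nu)$. Put $\varphi(X)=FXE^T$. By (3),
$$
\begin{aligned}
\partial_3m&=F\big(um-m\nu(u)\big)E^T=\varphi(d^0_\nu m),\\
\partial_2\varphi(X)&=FXE^T+FuEX^TF^TuE=F\big(X+uEX^TF\nu(u)\big)E^T=\varphi(d^1_\nu X),\\
\partial_1\varphi(X)&=\langle X,F^TuE\rangle-\langle F^TuE,X\rangle=d^2_\nu X .
\end{aligned}
$$
Thus $(\mathrm{id},\varphi,\varphi,\mathrm{id})$ is an isomorphism of sequences
$$C^\bullet(M^\nu)\cong C_{3-\bullet}(M). \tag{6}$$

**Step 2: exactness at $P_0$ and $P_1$.** A matrix $X\in M_n(M)$ equals $\delta(u)$ for a derivation $\delta:B\to M$ if and only if
$$Xu^*+uX^*=0\quad\text{and}\quad X^*u+u^*X=0 .$$
Since $u^*=u^{-1}$, each of these equations is equivalent to $X+uX^*u=0$. Therefore
$$\ker d^1=\operatorname{Der}(B,M). \tag{7}$$
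The image of $d^0$ consists of the inner derivations, so $d^1d^0=0$ for every $M$. Hence the composite $P_2\to P_0$ is zero. By (6), $\partial_2\partial_3=0$ for every $M$, so the composite $P_3\to P_1$ is zero too. Thus $P$ is a complex.

Let $\Omega$ be the kernel of the multiplication map $P_0=B\otimes B\to B$. Recall that $b\mapsto b\otimes1-1\otimes b$ is the universal derivation, so $\operatorname{Hom}_{B^e}(\Omega,M)=\operatorname{Der}(B,M)$. The generators of $P_1$ map to the elements $u_{ij}\otimes1-1\otimes u_{ij}$ of $\Omega$. By (7), the induced map $\operatorname{coker}(P_2\to P_1)\to\Omega$ becomes bijective under $\operatorname{Hom}_{B^e}(-,M)$ for every $M$. It is therefore an isomorphism, and $P_2\to P_1\to P_0\to B\to0$ is exact.

**Step 3: exactness at $P_2$ and $P_3$.** Take $M=B\otimes B$. Then $C_\bullet(M)\cong P$ and $M^\nu\cong M$. So (6) gives isomorphisms of vector spaces
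$$H_{3-i}(P)\cong H^i\big(C^\bullet(B\otimes B)\big). \tag{8}$$
By (7) and Proposition 5, the right side vanishes for $i=0,1$. Hence $P$ is a free bimodule resolution of $B$.

**Proof of (b).** The right side of (8) is now $\operatorname{Ext}^i_{B^e}(B,B^e)$, so this group vanishes for $i\neq3$.

By (3), the image of $d^2$ is spanned by the elements $mb-\nu(b)m$, where $b$ is an entry of $FuE^T$. These entries generate $B$, so the image contains $mb-\nu(b)m$ for every $b\in B$. Hence
$$\operatorname{Ext}^3_{B^e}(B,B^e)=(B\otimes B)\big/\operatorname{span}\{a\otimes cb-\nu(b)a\otimes c\}.$$
The map $a\otimes c\mapsto\nu(c)a$ identifies this quotient with $B$. The bimodule structure on Ext is the inner one, $b'\cdot(a\otimes c)\cdot b''=ab''\otimes b'c$. On $B$ it becomes $b'\cdot h\cdot b''=\nu(b')hb''$, which is the bimodule ${}^\nu B^1$. In particular, the length 3 of the resolution is minimal.

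**Proof of (a).** The resolution $P\to B$ splits as a complex of left modules and as a complex of right modules. Tensoring it over $B$ with any one-sided module therefore gives a free resolution of that module. So both global dimensions are at most 3.

For a character $\chi$, let $B_\chi$ be the bimodule $B$ with the regular left action and with right action through $\chi$. Define ${}_\chi B$ symmetrically. Take $\chi=\varepsilon\nu^{-1}$. Then $(B_\chi)^\nu=B_\varepsilon$ and $({}_\varepsilon B)^\nu\cong{}_\varepsilon B$, so (6) gives
$$
\begin{aligned}
\operatorname{Hom}_B(P\otimes_B\Bbbk,B)&=C^\bullet(B_\varepsilon)\cong C_{3-\bullet}(B_\chi)=\Bbbk_\chi\otimes_BP_{3-\bullet},\\
\operatorname{Hom}_{B^{op}}(\Bbbk\otimes_BP,B)&=C^\bullet({}_\varepsilon B)\cong C_{3-\bullet}({}_\varepsilon B)=P_{3-\bullet}\otimes_B\Bbbk .
\end{aligned}
$$
The complexes on the right are resolutions of one-dimensional modules. So on either side $\operatorname{Ext}^i_B(\Bbbk,B)$ is one-dimensional for $i=3$ and zero otherwise. This also forces the global and injective dimensions to equal 3.

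**Proof of (c).** If $E^T=\pm E$, then $N=\pm I$. Hence $\nu=\mathrm{id}$, and $S^2=\mathrm{id}$ by (1). ∎

## 5. Proof of Theorem 2

### The case $n=2$

By (4), $e=E_{12}y_1y_2+E_{21}y_2y_1+E_{22}y_2^2$ with $E_{12}E_{21}\neq0$. Thus $A$ is an Ore extension $\Bbbk[y_2][y_1;\sigma,\delta]$ with $\sigma$ an automorphism. It is Noetherian, and $\dim A_d=d+1$.

The same is true of $A(F')$ for any $F'\in GL_2(\Bbbk)$. So $A(F')\otimes A$ is an iterated Ore extension and is Noetherian. The Segre product $G'$ of $A(F')$ and $A$ is its degree zero part for the grading $\deg x_i=1$, $\deg y_j=-1$. A one-sided ideal of $G'$ is the degree zero part of the one-sided ideal it generates, so $G'$ is Noetherian. Also $\dim G'_d=(d+1)^2$.

It suffices to treat $Q=\mathcal O^c_A(GL)$ and $Q=\mathcal O_A(GL/S^2)$, since the other two quantum groups are quotients of these. Put $K=I$ in the first case and $K=N$ in the second, and let $F'=FK$. Then (1) gives
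$$D^{-1}uD=KuK^{-1},\qquad uEu^T=DE,\qquad u^TF'u=DF'. \tag{9}$$
Let $U$ be the span of the $u_{ij}$, so that $DU=UD$ and $D\in U^2$. Since $S(u)=u^*D^{-1}$, the subalgebra generated by $U$ and $D^{\pm1}$ is a Hopf subalgebra. It is therefore all of $Q$.

Filter $Q$ by placing $U$ in degree 1 and $D^{\pm1}$ in degree 0. By (5) and (9), the symbols of the $u_{ij}$ generate a quotient $\bar G$ of $G'$. Conjugation by $D$ is an automorphism of $\bar G$, and $\operatorname{gr}Q$ is a quotient of the corresponding skew Laurent extension of $\bar G$. Hence $Q$ is Noetherian.

Again by (5) and (9), the space $U^d/U^{d-2}D$ is a quotient of $G'_d$ for $d\ge2$. Thus $\dim U^d=O(d^3)$. Products of at most $d$ generators of $Q$ lie in $\sum_{a\le d,\ |m|\le d}U^aD^m$, which has dimension $O(d^5)$. So $Q$ has finite GK dimension.

### The case $n\ge3$

Call two elements $p,q$ of a nonzero algebra $T$ *right independent* if $pa+qb=0$ implies $a=b=0$. In that case the $2^d$ words of length $d$ in $p,q$ are linearly independent, by induction on $d$. Moreover, $\sum_{i\ge0}p^iqT$ is an infinite direct sum of nonzero right ideals. So $T$ has exponential growth and is not right Noetherian. Left independence is defined symmetrically and has the symmetric consequences.

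In $A$, the basis of words avoiding $y_1y_n$ shows that $y_2,y_n$ are right independent and that $y_1,y_2$ are left independent. This proves the assertion for $A$.

All four quantum groups map onto $H=\mathcal O_A(SL/S^2)$. It therefore suffices to find a homomorphic image of $H$ containing a pair that is both left and right independent. We no longer assume (4).

**Lemma 6.** *There are commuting matrices $a,b\in M_n(\Bbbk)$, both commuting with $N$, such that $I,a,b$ are linearly independent and $a^*=\alpha a$, $b^*=\beta b$ for some signs $\alpha,\beta$.*

*Proof.* Let $\mathcal C$ be the centralizer of $N$. Like the centralizer of any $n\times n$ matrix, it has dimension at least $n\ge3$. Since $N^*=N^{-1}$ and $X^{**}=NXN^{-1}$, the map $*$ preserves $\mathcal C$ and its square is the identity on $\mathcal C$. So $\mathcal C$ is spanned by eigenvectors of $*$ with eigenvalues $\pm1$.

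Suppose $N$ is not scalar. Then one of $N\pm N^{-1}$ is not scalar; call it $a$. It is an eigenvector of $*$ and is central in $\mathcal C$. Take for $b$ any eigenvector of $*$ in $\mathcal C$ outside the span of $I$ and $a$.

Suppose $N$ is scalar. Then $E^T=\pm E$, so after a congruence $E$ is the identity or the standard symplectic matrix. In both cases $*$ preserves the $n$-dimensional algebra of diagonal matrices. Choose $a$ and $b$ from an eigenbasis of this algebra that contains $I$. ∎

Let $\Sigma=\Bbbk\langle\langle s,t\rangle\rangle$ be the ring of noncommutative power series. Let $\gamma$ be its continuous automorphism with $\gamma(s)=-\alpha s$ and $\gamma(t)=-\beta t$. Form the crossed product
$$\Lambda=\Sigma\oplus\Sigma g,\qquad g^2=1,\qquad gh=\gamma(h)g\quad(h\in\Sigma).$$
Put $z=sa+tb$ and $w=\exp z\in M_n(\Sigma)$.

Since $\Bbbk[a,b]$ is commutative, $*$ is an algebra automorphism of $\Bbbk[a,b]\otimes\Sigma$. We have $z^*=-\gamma(z)$, so $w^*=\gamma(w^{-1})$. It follows that
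$$(wg)^*=\gamma(w^{-1})g=gw^{-1}=(wg)^{-1}.$$
Also $wg$ commutes with $N$. By (2), the assignment $u\mapsto wg$ defines an algebra homomorphism $H\to\Lambda$.

Now $w=I+sa+tb+(\text{terms of degree}\ge2)$, and $I,a,b$ are linearly independent. So suitable linear combinations of the entries of $wg$ have the form $pg$ and $qg$, where
$$p=s+(\text{terms of degree}\ge2),\qquad q=t+(\text{terms of degree}\ge2).$$
Comparing terms of lowest degree shows that $p,q$ are left and right independent in $\Sigma$. The ring $\Lambda$ is free over $\Sigma$ on both sides, and $g$ is a unit. So $pg,qg$ are left and right independent in $\Lambda$, and hence in the image of $H$. ∎

## References

[BFGKT] I. Baraquin, U. Franz, M. Gerhold, A. Kula, M. Tobolski, *Free resolutions for free unitary quantum groups and universal cosovereign Hopf algebras*, arXiv:2309.07767.

[Be] G. M. Bergman, *The diamond lemma for ring theory*, Adv. Math. 29 (1978), 178–218.

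[B1] J. Bichon, *The representation category of the quantum group of a non-degenerate bilinear form*, Comm. Algebra 31 (2003), 4831–4851; arXiv:math/0111114.

[B2] J. Bichon, *Hochschild homology of Hopf algebras and free Yetter–Drinfeld resolutions of the counit*, Compos. Math. 149 (2013), 658–678; arXiv:1204.0687.

[BZ] K. A. Brown, J. J. Zhang, *Dualising complexes and twisted Hochschild (co)homology for Noetherian Hopf algebras*, J. Algebra 320 (2008), 1814–1850.

[CHT] B. Collins, J. Härtel, A. Thom, *Homology of free quantum groups*, C. R. Math. Acad. Sci. Paris 347 (2009), 271–276; arXiv:0903.1686.

[DVL] M. Dubois-Violette, G. Launer, *The quantum group of a non-degenerate bilinear form*, Phys. Lett. B 245 (1990), 175–177.

[H] J. Härtel, *Reduktionssysteme zur Berechnung einer Auflösung der orthogonalen freien Quantengruppen $A_o(n)$*, arXiv:0901.1391.

[L] J. Le Clainche, *Homological duality and exact sequences of Hopf algebras*, arXiv:2501.14800.

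[M] Yu. I. Manin, *Quantum Groups and Non-commutative Geometry*, CRM, Montréal, 1988.

[MR] J. C. McConnell, J. C. Robson, *Noncommutative Noetherian Rings*, Grad. Stud. Math. 30, Amer. Math. Soc., 2001.

[WW] C. Walton, X. Wang, *On quantum groups associated to non-Noetherian regular algebras of dimension 2*, Math. Z. 284 (2016), 543–574; arXiv:1503.09185.

[Z] J. J. Zhang, *Non-Noetherian regular rings of dimension 2*, Proc. Amer. Math. Soc. 126 (1998), 1645–1653.
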